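\documentclass{appolb}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Electron scattering tests of neutrino event generators -- Uniqueness and Stability Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The information that inclusive electron scattering provides about the nuclear model of a neutrino event generator is determined in the impulse approximation with the de Forest prescription. Neither scaling nor a parametric form of the spectral function is assumed. Cross sections at two beam energies, in an arbitrarily narrow band of momentum transfer, fix both the proton and the neutron spectral function in the kinematically accessible region, also in the presence of pion production. Two models whose quasielastic electron cross sections agree within $\eps$ give quasielastic neutrino cross sections that agree, in the same kinematics, within $C\eps^\alpha$ for some $\alpha>0$. If all bound nucleons are accessible, a power law holds also for the mean removal energy. The spectral function itself is then fixed within $C/\ln(1/\eps)$, and this rate is optimal.
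\end{abstract}
\PACS{25.30.Pt, 25.30.Fj, 13.15.+g}

\section{Introduction}

Accelerator experiments such as T2K, DUNE and Hyper-Kamiokande study neutrino oscillations through interactions with nuclei. Their analyses depend on Monte Carlo generators and on the assumed distribution of momenta and removal energies of bound nucleons, the spectral function. Neutrino beams are too broad in energy to test this input precisely, so generators are tested against electron scattering.

For NuWro this program was started by \.{Z}muda, Graczyk, Juszczak and Sobczyk \cite{eWro}. Their eWro module describes quasielastic (QE) scattering and single pion production. They compared inclusive carbon and oxygen data with three ground state models: the Fermi gas (FG), the local Fermi gas (LFG), and the LFG with de Forest binding. The module has since acquired realistic spectral functions and final state interactions (FSI) \cite{Banerjee}, as well as a reweighting to a neural network fit of inclusive data \cite{Prasad}. Such comparisons can reject a model. They do not tell whether two different models that pass the test must agree on neutrino observables.

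Existing answers rely on further approximations. The superscaling approach \cite{SuSA} transfers electron data to neutrinos by factorizing the response into a single-nucleon part and a scaling function. Extractions of the momentum distribution from inclusive data need a model of the excitation energy of the residual nucleus \cite{Ciofi,Liang}. The closest work is that of Caballero {\it et al.} \cite{Caballero}. Assuming factorization and equal proton and neutron distributions, they derived integro-differential equations linking the scaling function to the spectral function. For neutrons in argon the present practice is to use protons in titanium as a proxy \cite{Jiang}.

In this paper the question is answered for a general spectral function, without factorization and at finite momentum transfer. Uniqueness is proved for protons and neutrons separately. The error of the neutrino prediction is bounded by a power of the electron misfit, and the optimal rate for the spectral function is found. All results are analytic.

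The inclusive response is a weighted Radon transform over curved surfaces. Uniqueness theorems for such transforms with analytic weights go back to Boman and Quinto \cite{BQ}. A general version is given in \cite{MST}, and matrix weights are treated by Chihara, Jathar and Railo \cite{CJR}. Once the determinant (\ref{det}) below is known, the purely QE part of Theorem~\ref{T2} is a statement of this type. Logarithmic stability with restricted data has been proved for hyperplanes without weight \cite{Caro} and for lines with a special class of weights \cite{AB}. These estimates do not cover the present problem, and a direct derivation is given here. It borrows Gaussian wave packets and optimally truncated expansions from analytic microlocal analysis \cite{Sjostrand}. The distinction between power-law and logarithmic stability under an a priori bound is due to John \cite{John}.

\section{Impulse approximation}

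A nucleon with momentum $\bp$ and removal energy $E$, which includes the nuclear recoil, absorbs momentum $\bq$ and leaves with $\bk=\bp+\bq$. The energy transfer $\omega$ equals
\begin{equation}
\Omega=E+T(k),\qquad T(k)=E_k-M,\qquad E_k=\sqrt{k^2+M^2}.
\end{equation}
The proton--neutron mass difference is neglected.

A spectral function is called {\it admissible} if it is a probability measure on
\begin{equation}
K=\{p\le p_{\max},\ E_{\min}\le E\le E_{\max}\},
\end{equation}
is isotropic in $\bp$, and satisfies $\langle 1/p\rangle\le B$. The numbers $p_{\max}$, $E_{\min}<E_{\max}$ and $B$ are fixed. No smoothness is required. The FG, the LFG with or without binding, sharp shells and tabulated spectral functions with correlation tails are all of this kind. The symbol $P$ denotes a column of $m$ admissible measures. For $m=2$ protons and neutrons are independent, and for $m=1$ they share one distribution.

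Every QE response has the form
\begin{equation}\label{R}
R[u;P](\bq,\omega)=\int u(\bp+\bq,\bq,\omega)\,\delta(\omega-\Omega)\,dP(\bp,E),
\end{equation}
where the {\it weight} $u(\bk,\bq,\omega)$ is a row of $m$ single-nucleon functions. Electron data are given in a window
\begin{equation}
\mathcal W=\{q_-\le q\le q_+,\ 0\le\omega\le\omega_1\},\qquad 0<\omega_1<q_-<q_+ .
\end{equation}
The threshold $\omega_{\rm th}$, defined as the minimum of $\Omega$ over $K$ and $q_-\le q\le q_+$, is assumed positive. This holds if $E_{\min}>0$, and for an unbound Fermi gas if $q_->2k_F$. Pauli blocking is omitted, which is exact for $q_->p_{\max}+k_F$.

The de Forest prescription \cite{deForest} is used in the form common in spectral function calculations \cite{Benhar,Ankowski}. The nucleon tensor is evaluated on shell, at $\tilde Q^2=q^2-(E_k-E_p)^2$. Note that $0<\tilde Q^2\le q^2$ for all $\bp$. Put $\tau=\tilde Q^2/4M^2$ and $\Delta=p_\perp^2/[M^2(1+\tau)]$, where $p_\perp$ is the component transverse to $\bq$. The longitudinal and transverse weights of one nucleon are
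\begin{align}
w_L&=\frac{M^2}{E_pE_k}\,\frac{q^2}{\tilde Q^2}\left[(1+\Delta)G_E^2+\Delta\,\tau G_M^2\right],\\
w_T&=\frac{M^2}{E_pE_k}\left[\Delta\, G_E^2+(2+\Delta)\,\tau G_M^2\right].
\end{align}
They are multiplied by $Z$ for protons and by $A-Z$ for neutrons. With $Q^2=q^2-\omega^2$, the cross section at scattering angle $\theta$ is
\begin{equation}\label{sigma}
\sigma_{\rm Mott}\left[\frac{Q^4}{q^4}R_L+\left(\frac{Q^2}{2q^2}+\tan^2\frac\theta2\right)R_T\right].
\end{equation}
The electromagnetic and weak form factors are taken as known and analytic at spacelike momentum transfer. The above weights, and the components of the weak nucleon tensor, are then real analytic for all $\bk\in\mathbb R^3$ and $(q,\omega)\in\mathcal W$.

The data consist of $m$ electron observables. Their weights form a rotationally invariant $m\times m$ matrix $w$, and it is required that
\begin{equation}\label{nondeg}
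\det w\ne0\qquad\mbox{for all }\bk\in\mathbb R^3,\ (q,\omega)\in\mathcal W .
\end{equation}
For $m=1$ this holds for $R_L$ alone if $G_{E\rm p}\neq0$, and for the cross section at a single beam energy if $G_{M\rm p}\ne0$. Whenever cross sections are used, the window is understood to lie in the region $0<\theta<\pi$. For $m=2$ and the pair $(R_L,R_T)$, the identity $(1+\Delta)(2+\Delta)-\Delta^2=2+3\Delta$ gives
\begin{equation}\label{det}
\det w=Z(A-Z)\frac{M^2q^2(2+3\Delta)}{4E_p^2E_k^2}
\left(G_{E\rm p}^2G_{M\rm n}^2-G_{E\rm n}^2G_{M\rm p}^2\right).
\end{equation}
Fermi motion thus enters only through a positive factor. Condition (\ref{nondeg}) holds provided $|G_E/G_M|$ differs between the proton and the neutron for $0<\tilde Q^2\le q_+^2$. For dipole form factors with the Galster $G_{E\rm n}$ \cite{Galster} this is true at every $\tilde Q^2$, since $\tau/(1+5.6\tau)<1/2.79$. Two beam energies give two different angles at each $(q,\omega)$, so by (\ref{sigma}) they are equivalent to $(R_L,R_T)$.

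\section{Constraints from electron scattering}

Two admissible models $P,P'$ are said to {\it agree within} $\eps$, where $0<\eps\le1/2$, if their QE electron observables satisfy
\begin{equation}
\int_{\mathcal W}dq\,d\omega\,\big|R[w;P-P']\big|\le\eps .
\end{equation}
Any two fits that reproduce the same QE data within $\eps/2$ have this property.

Put $L=p_{\max}+q_+$. Fix a thin complex neighbourhood, symmetric under conjugation, of the compact set of $(\bk,\bq,\omega)$ with $\bk\in[-L-1,L+1]^3$ and $(q,\omega)\in\mathcal W$. Weights are taken holomorphic there, and $\|u\|$ denotes the supremum of $|u|$. The positive constants $C$, $c$, $\alpha$, $\beta$ may depend on this neighbourhood and on $K$, $B$, $\mathcal W$ and $w$. They never depend on $P$, $P'$ or $\eps$.

\begin{theorem}\label{T1}
Let $q_-<q_0<q_+$ and $\omega_2<\omega_1$. There are $C$ and $\alpha>0$ such that, if $P$ and $P'$ agree within $\eps$, then for every weight $u$
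\begin{equation}\label{main}
\int_0^{\omega_2}d\omega\,\big|R[u;P-P'](\bq_0,\omega)\big|\le C\|u\|\,\eps^\alpha .
\end{equation}
The constants are uniform for $q_0$ in a closed interval $I\subset(q_-,q_+)$.
\end{theorem}

The neutrino cross section $d^2\sigma/dq\,d\omega$ is proportional to $q/E_\nu^2$ times the contraction of the lepton tensor with responses of the form (\ref{R}). The components of the lepton tensor are $O(E_\nu^2)$. Therefore
\begin{equation}
\int_I dq\int_0^{\omega_2}d\omega\left|\frac{d^2\sigma_P}{dq\,d\omega}-\frac{d^2\sigma_{P'}}{dq\,d\omega}\right|\le C\eps^\alpha
\end{equation}
for QE scattering of neutrinos and antineutrinos. The bound is uniform in $E_\nu$, so it holds for every normalized flux.

Uniqueness does not require the QE part to be separated from pion production. In the impulse approximation the latter adds to the observables a term
\begin{equation}\label{pion}
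\int Y(\bp,E;\bq,\omega)\,dP(\bp,E),
\end{equation}
where $Y=0$ for $\omega<E+\sqrt{k^2+(M+m_\pi)^2}-M$. The kernel $Y$ is assumed bounded and the same in both models. It is otherwise arbitrary.

\begin{theorem}\label{T2}
If $P$ and $P'$ give the same sum of QE and pion production observables in $\mathcal W$, then they coincide on the set
\begin{equation}\label{region}
E+T(|q_0-p|)<\omega_1
\end{equation}
for every $q_0\in(q_-,q_+)$.
\end{theorem}

The union of the sets (\ref{region}) contains every nucleon that can be knocked out in the interior of the window. For $m=2$ the theorem covers the neutron spectral function of a nucleus such as argon.

The next result concerns windows that reach all of $K$:
\begin{equation}\label{cover}
E_{\max}+T(|q_0-p|)<\omega_1\qquad\mbox{for }0\le p\le p_{\max},
\end{equation}
for some $q_0\in(q_-,q_+)$. For instance, if $p_{\max}=0.8$~GeV and $E_{\max}=0.3$~GeV, one can take any narrow band around $q_0=1.1$~GeV and $\omega_1=0.85$~GeV. Two spectral functions are compared in the Wasserstein distance $d(P,P')$. It is the supremum of $|\langle h\rangle_P-\langle h\rangle_{P'}|$ over functions $h(\bp,E)$ with Lipschitz constant one and, for $m=2$, over the two species.

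\begin{theorem}\label{T3}
Assume (\ref{cover}).

(i) If $P$ and $P'$ agree within $\eps$ and $h(\bp,E)$ is real analytic, then for each species
$|\langle h\rangle_P-\langle h\rangle_{P'}|\le C\eps^\beta$,
with $C$ and $\beta>0$ depending on $h$.

(ii) If $P$ and $P'$ agree within $\eps$, then $d(P,P')\le C/\ln(1/\eps)$.

(iii) Let $B\min(p_{\max},q_-)>1$. For every sufficiently small $\eps$ there are admissible $P,P'$ that agree within $\eps$ and have $d(P,P')\ge c/\ln(1/\eps)$. Their momentum distributions are identical, while their removal energy distributions differ by at least $1/2$ in the $L^1$ norm.
\end{theorem}

Part (i) applies to the mean removal energy, which is the mean energy missed in the calorimetric reconstruction of a QE event before cross section weighting. It also applies to neutrino responses at any $q>0$, inside or outside the window, folded with a Gaussian resolution in $\omega$. Part (iii) shows that structures of small width $\Gamma$ in the removal energy can remain hidden until the accuracy reaches $e^{-c/\Gamma}$.

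\section{Derivation of the neutrino bound}

From now on $M=1$ and $\mu=P-P'$. Each component of $\mu$ is a real isotropic measure with $\int d|\mu|\le2$ and $\int d|\mu|/p\le2B$. It is enough to consider small $\eps$. The constants $C$ and $c$ may change from line to line.

First it is shown that the electron data control the rapid variation in $\omega$ of every other response. What remains is analytic in $\omega$, and it is controlled by the absence of strength below threshold.

\begin{lemma}\label{L}
Let $\re y$ range over a closed subinterval of $(0,\omega_1)$. There are $r,c,C>0$ such that for $|\im y|\le r$ and $t\ge1$
\begin{multline}\label{packet}
\left|\int_0^{\omega_1}d\omega\,e^{\pm it(\omega-y)-t(\omega-y)^2/2}R[u;\mu](\bq_0,\omega)\right|\\
\le C\|u\|\,t^3e^{2t|\im y|}\left(\eps+e^{-ct}\right)^{1/2}.
\end{multline}
\end{lemma}

{\it Proof.} Let $\|u\|=1$ and $r<1$. The lower sign follows from the upper one by complex conjugation. For $\bxi\in\mathbb R^3$ define the phase
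\begin{equation}
\Theta=\omega-y+\tfrac i2(\omega-y)^2-\bxi\cdot(\bq-\bq_0)+\tfrac i2(\bq-\bq_0)^2 .
\end{equation}
Let $\ell$ be the distance of a real point $(\bq,\omega)$ from $(\bq_0,\re y)$. Then
\begin{equation}\label{imag}
\im\Theta\ge\ell^2/2-2|\im y| .
\end{equation}
Choose a smooth cutoff $0\le\chi(\bq,\omega)\le1$, equal to one for $\ell\le r/2$ and supported in $\ell<r$. For small $r$ its support lies inside the window. For a row $f(\bk,\bq,\omega)$ put
\begin{equation}
\Lambda[f]=\int d^3q\int\chi\,e^{it\Theta}f\,d\mu(\bp,E),
\end{equation}
where the integrand is taken at $\bk=\bp+\bq$ and $\omega=\Omega$. The gradient in $\bq$ at fixed $(\bp,E)$ acts as $\bD=\nabla_k+\nabla_q+\bv\,\partial_\omega$, where $\bv(\bk)=\nabla T=\bk/E_k$. In particular
\begin{equation}
\bz\equiv\bD\Theta=[1+i(\omega-y)]\,\bv(\bk)-\bxi+i(\bq-\bq_0).
\end{equation}

{\it Step 1: division by the electron weight.} Let $\mathcal C_1=[-L,L]^3$ and $\mathcal C_2=[-L-1,L+1]^3$. Since $\bv$ is a diffeomorphism onto the open unit ball, the distance $d_0$ between $\bv(\mathcal C_1)$ and the complement of $\bv(\mathcal C_2)$ is positive. Set $L'=L+1$ if $\bxi\in\bv(\mathcal C_2)$, and $L'=L$ otherwise. For $0\le s\le r$ let $V_s$ be the complex product domain
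\begin{equation}
{\rm dist}(k_j,[-L',L'])<\rho+s,\quad |q_j-q_{0j}|<r+s,\quad|\omega-\re y|<r+s,
\end{equation}
with $j=1,2,3$, and let $\|\cdot\|_s$ be the supremum over $V_s$. First $\rho$ and then $r\ll\rho$ are chosen small, independently of $\bxi$. All points contributing to $\Lambda$ lie in $V_0$. We claim that every bounded holomorphic row $f$ on $V_s$ can be written as
\begin{equation}\label{div}
f=a(\bq,\omega)\,w+\bz\cdot\bU,\qquad\|a\|_s+\|\bU\|_s\le C\|f\|_s,
\end{equation}
with holomorphic rows $a,U_1,U_2,U_3$ and with $C$ independent of $s$ and $\bxi$. The essential point is that $a$ does not depend on $\bk$.

Suppose that $\bxi\notin\bv(\mathcal C_2)$. At each point of $V_s$ one has $\bz=\bz_0+O(\rho+r)$ with a real vector $\bz_0$ of length at least $d_0$. When the correction is below $d_0/4$, it follows that $|\bz\cdot\bz|\ge\frac7{16}|\bz_0|^2$ and $|\bz|\le\frac54|\bz_0|$. Then $a=0$ and $\bU=\bz f/(\bz\cdot\bz)$ satisfy (\ref{div}).

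Suppose that $\bxi\in\bv(\mathcal C_2)$. The equation $\bz=0$ has the holomorphic solution
\begin{equation}
\bk=\bka(\bq,\omega)=\bv^{-1}\!\left(\frac{\bxi-i(\bq-\bq_0)}{1+i(\omega-y)}\right).
\end{equation}
Its distance from $\mathcal C_2$ is $O(r)$, and hence less than $\rho/2$. By (\ref{nondeg}) the matrix $w^{-1}$ is bounded there. Define $a=(fw^{-1})|_{\bk=\bka}$ and $F=f-aw$. Let $F^{(j)}$ be $F$ with $k_1,\dots,k_j$ replaced by $\kappa_1,\dots,\kappa_j$. Since $F^{(0)}=F$ and $F^{(3)}=0$,
\begin{equation}\label{tele}
F=\sum_{j=1}^3(k_j-\kappa_j)F_j,\qquad F_j=\frac{F^{(j-1)}-F^{(j)}}{k_j-\kappa_j}.
\end{equation}
Each $F_j$ is holomorphic. It is bounded by $4\|F\|_s/\rho$ for $|k_j-\kappa_j|\ge\rho/2$, and therefore everywhere in $V_s$ by the maximum principle. Finally,
\begin{equation}
\bz=[1+i(\omega-y)]\,H\,(\bk-\bka),
\end{equation}
where $H$ is the Hessian of $T$ averaged over the segment from $\bka$ to $\bk$. For real end points in $\mathcal C_2$ it is uniformly positive definite, so $H^{-1}$ is holomorphic and bounded for small $\rho$. Expressing $\bk-\bka$ through $\bz$ in (\ref{tele}) proves (\ref{div}).

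{\it Step 2: iteration.} Integration by parts in $\bq$ turns (\ref{div}) into
\begin{equation}\label{parts}
\Lambda[f]=\Lambda[aw]+\Lambda\!\left[\tfrac it\,\bD\cdot\bU\right]
+\frac it\int d^3q\int e^{it\Theta}\,\bD\chi\cdot\bU\,d\mu .
\end{equation}
The first term is an integral of the electron misfit,
\begin{equation}
\Lambda[aw]=\int d^3q\,d\omega\,\chi\,e^{it\Theta}a\,R[w;\mu].
\end{equation}
By isotropy $R[w;\mu]$ does not depend on the direction of $\bq$, so this term is at most $C\|f\|_s\,e^{2t|\im y|}\eps$. In the last term of (\ref{parts}) one has $\ell\ge r/2$. By (\ref{imag}) it is at most $C\|f\|_s\,e^{2t|\im y|-tr^2/8}$.

Apply (\ref{parts}) $n$ times, with $f_0=u$ and $f_{j+1}=\frac it\bD\cdot\bU_j$, lowering $s$ from $r$ to $0$ in steps of $r/n$. By the Cauchy inequality each step multiplies the norm by at most $C_0n/t$, for a fixed $C_0$. For $n=\lfloor t/(eC_0)\rfloor$ the norm of $f_j$ is therefore at most $e^{-j}$. Summing the geometric series and bounding $\Lambda[f_n]$ directly gives
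\begin{equation}\label{fine}
|\Lambda[u]|\le Ce^{2t|\im y|}\left(\eps+e^{-tr^2/8}+e^{-n}\right)\le Ce^{2t|\im y|}\left(\eps+e^{-ct}\right),
\end{equation}
uniformly in $\bxi$. If $n=0$, only the direct bound is needed.

{\it Step 3: return to fixed momentum transfer.} Write
\begin{equation}
\Lambda[u]=\int d^3q\,e^{-it\bxi\cdot(\bq-\bq_0)}\Phi(\bq).
\end{equation}
The function $\Phi$ is smooth, compactly supported and independent of $\bxi$. Its derivatives of order $j\le8$ are bounded by $Ct^je^{2t|\im y|}$. Hence $|\Lambda[u]|\le Ce^{2t|\im y|}(1+|\bxi|)^{-8}$. The geometric mean of this bound and (\ref{fine}) is integrable over $\bxi$. Thus
\begin{equation}
\Phi(\bq_0)=\left(\frac t{2\pi}\right)^3\int d^3\xi\,\Lambda[u]
\end{equation}
obeys the bound in (\ref{packet}). Now $\Phi(\bq_0)$ is the integral in (\ref{packet}) with an additional factor $\chi(\bq_0,\omega)$. Removing this factor costs at most $Ce^{2t|\im y|-tr^2/8}$. $\square$

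\medskip
{\it Proof of Theorem \ref{T1}.} Let $\|u\|=1$. One may assume $\omega_2>\omega_{\rm th}$, since otherwise the integral (\ref{main}) vanishes. Let $g(\omega)=R[u;\mu](\bq_0,\omega)$ on $[0,\omega_1]$, and $g=0$ elsewhere. Define the entire functions
\begin{equation}
g_t(y)=\int d\omega\,S_t(\omega-y)\,g(\omega),\qquad S_t(x)=\frac{\sin tx}{\pi x}\,e^{-tx^2/2}.
\end{equation}
Differentiation gives
\begin{equation}
\partial_tS_t(x)=\frac1{2\pi}\sum_\pm\left(1\pm\frac{ix}2\right)e^{\pm itx-tx^2/2}.
\end{equation}
Lemma~\ref{L}, applied to the weights $[1\pm i(\omega-y)/2]\,u$, yields
\begin{equation}\label{dt}
|\partial_tg_t(y)|\le Ct^3e^{2t|\im y|}\left(\eps+e^{-c_1t}\right)^{1/2},\qquad t\ge1,
\end{equation}
with a fixed $c_1>0$, in the rectangle
\begin{equation}
\mathcal D:\quad\omega_{\rm th}/8<\re y<(\omega_1+\omega_2)/2,\qquad|\im y|<\min(r,c_1/8).
\end{equation}

Put $t_1=c_1^{-1}\ln(1/\eps)$. For $t\le t_1$ the right side of (\ref{dt}) is at most $Ct^3e^{-c_1t/4}$. Since $g_1$ is bounded, $|g_{t_1}|\le C$ throughout $\mathcal D$. The function $g$ vanishes below $\omega_{\rm th}$, so on the segment $J=[\omega_{\rm th}/4,\omega_{\rm th}/2]$ one has $|g_{t_1}|\le Ce^{-t_1\omega_{\rm th}^2/8}$.

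The two-constants theorem \cite{Ransford} states that a holomorphic function bounded by $1$ in $\mathcal D$ and by $\eta<1$ on $J$ is bounded by $\eta^{\nu(y)}$ at $y$, where $\nu(y)$ is the harmonic measure of $J$ in $\mathcal D\setminus J$. This measure is positive and continuous, so it has a positive minimum on $[\omega_{\rm th},\omega_2]$. Consequently, for some $\alpha_1>0$,
\begin{equation}\label{e1}
|g_{t_1}|\le C\eps^{\alpha_1}\qquad\mbox{on }[\omega_{\rm th},\omega_2].
\end{equation}
Next put $t_2=\eps^{-1/16}$, which exceeds $t_1$ for small $\eps$. On the same real interval (\ref{dt}) gives
\begin{equation}\label{e2}
|g_{t_2}-g_{t_1}|\le Ct_2^4\,\eps^{1/2}=C\eps^{1/4}.
\end{equation}

It remains to compare $g_{t_2}$ with $g$. At fixed $p$ and $E$, the average of $u\,\delta(\omega-\Omega)$ over directions of $\bp$ equals $E_k\bar u/(2pq_0)$ on an interval of $\omega$ and vanishes outside it. Here $\bar u$ is the azimuthal average of $u$. The product $E_k\bar u$ is bounded together with its derivative in the polar angle, and this angle is monotonic in $\omega$. The total variation of $g$ is therefore at most $C\int d|\mu|/p\le C$. As also $\int|g|\,d\omega\le C$, the Fourier transform satisfies $|\hat g(\zeta)|\le C/(1+|\zeta|)$.

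The transform $\hat S_t$ is the indicator function of $[-t,t]$ convolved with a normalized Gaussian of variance $t$. Hence $0\le\hat S_t\le1$, and $1-\hat S_t(\zeta)\le2e^{-t/8}$ for $|\zeta|\le t/2$. The Plancherel identity gives
\begin{equation}\label{e3}
\|g-g_{t_2}\|_{L^2}\le Ct_2^{-1/2}=C\eps^{1/32}.
\end{equation}
The estimates (\ref{e1})--(\ref{e3}) prove (\ref{main}) with $\alpha=\min(\alpha_1,1/32)$. All choices are uniform for $q_0\in I$. $\square$

\section{Derivation of the spectral function results}

{\it Proof of Theorem \ref{T2}.} First let $Y=0$, so that (\ref{main}) holds for every $\eps$. Take a polynomial $h(\bp,E)$ and the weight whose only nonzero entry is $h(\bk-\bq,\omega-T(k))$. Then $\int_{\Omega\le\omega_2}h\,d\mu=0$ for the corresponding component of $\mu$, with $\Omega$ evaluated at $\bq_0$. Polynomials are dense in the continuous functions on $K$, and $\omega_2<\omega_1$ is arbitrary. Hence $\mu=0$ on the set $\Omega<\omega_1$.

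Now let $Y$ be arbitrary and $\mu\ne0$. Let $\omega_*$ be the minimum of $\Omega$ at $\bq_0$ over the support of $\mu$, and suppose that $\omega_*<\omega_1$. The gap
\begin{equation}
\gamma=\min_{k\le L}\left[\sqrt{k^2+(M+m_\pi)^2}-E_k\right]
\end{equation}
is positive. Because $|\bv|<1$, one has $\Omega\ge\omega_*-\gamma/3$ on the support of $\mu$ whenever $|q-q_0|\le\gamma/3$. For these $q$ the pion terms (\ref{pion}) of the two models are equal at $\omega<\omega_*+2\gamma/3$. The QE terms are then equal in the part of $\mathcal W$ with $|q-q_0|\le\gamma/3$ and $\omega\le\omega_1'=\min(\omega_1,\omega_*+\gamma/2)$. The first paragraph, applied to this smaller window, gives $\mu=0$ on $\Omega<\omega_1'$. This contradicts the definition of $\omega_*$.

Thus $\mu=0$ on $\Omega<\omega_1$ in all cases. By isotropy $\mu$ vanishes on all rotations of this open set, and their union is (\ref{region}). $\square$

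\medskip
{\it Proof of Theorem \ref{T3}, parts (i) and (ii).} Here $\mu$ stands for one component. Three classical facts on polynomials of degree at most $n$ in each variable are used, on a box containing $K$ \cite{Timan}. A polynomial bounded by one on the box is bounded by $C^n$ on any fixed bounded subset of $\mathbb C^4$ (Bernstein). An analytic function can be approximated on the box within $Ce^{-cn}$ (Bernstein). A function with Lipschitz constant one can be approximated within $C/n$ (Jackson).

By (\ref{cover}) there are $\omega_2<\omega_1$, a distance $d_1>0$ and a circular cone around $-\bq_0$ such that $\Omega<\omega_2$ at all points of $K$ with $\bp$ within $d_1$ of the cone. Let $b(\bp)$ be the multiple of the indicator function of the cone whose angular average is one. For $\lambda\ge1$ define
\begin{equation}
b_\lambda(\bp)=\left(\frac\lambda\pi\right)^{3/2}\int d^3p'\,e^{-\lambda(\bp-\bp')^2}b(\bp').
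\end{equation}
The convolution commutes with rotations, so the angular average of $b_\lambda$ is again one. The function is entire, with $|b_\lambda|\le Ce^{\lambda|\im\bp|^2}$. On the part of $K$ where $\Omega\ge\omega_2$ it is at most $Ce^{-c\lambda}$.

Let $h$ be a polynomial as above, bounded by one on the box, and let $\bar h$ be its average over rotations. By isotropy $\int h\,d\mu=\int\bar h\,b_\lambda\,d\mu$. Split the last integral at $\Omega=\omega_2$. To the lower part apply Theorem~\ref{T1} with the weight $(\bar h\,b_\lambda)(\bk-\bq,\omega-T(k))$. This gives
\begin{equation}
\left|\int h\,d\mu\right|\le C^{n+1}\left(e^{C\lambda}\eps^\alpha+e^{-c\lambda}\right).
\end{equation}
For $\lambda$ equal to a small multiple of $\ln(1/\eps)$ the bracket is at most $2\eps^{\beta_1}$, with $\beta_1>0$. If $n$ is the integer part of a sufficiently small multiple of $\ln(1/\eps)$, the right side is at most $C\eps^{\beta_1/2}$.

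For this $n$ the approximation error of an analytic function is a positive power of $\eps$, which proves (i). A Lipschitz function may be assumed to vanish at a point of $K$, because $\int d\mu=0$. It is then bounded on the box, and its approximation error is $C/\ln(1/\eps)$. This proves (ii). $\square$

\medskip
{\it Proof of Theorem \ref{T3}, part (iii).} Only one species needs to be varied. Choose $p_0$, $E_0$ and $s>0$ so that the set $|p-p_0|\le s$, $|E-E_0|\le s$ lies in $K$, with $p_0-s\ge1/B$ and $p_1\equiv p_0+s<q_-$. Define densities supported on this set by
\begin{equation}
P_\pm=\frac{e^{-\lambda\psi}}{\mathcal N}\left[1\pm\sin\lambda(E-E_0)\right],\qquad
\psi=(p^2-p_0^2)^2+(E-E_0)^2 .
\end{equation}
The sine is odd about $E_0$, so $P_+$ and $P_-$ have the same normalization $\mathcal N\ge c/\lambda$ and the same momentum distribution. Both are admissible.

As $\lambda\to\infty$, the mean of $\sin^2\lambda(E-E_0)$ with density $e^{-\lambda\psi}/\mathcal N$ tends to $1/2$. The means of $\sin\lambda(E-E_0)$ in $P_+$ and $P_-$ therefore differ by at least $1/2$ for large $\lambda$. This proves the statement about the $L^1$ norm. Since $\lambda^{-1}\sin\lambda(E-E_0)$ has Lipschitz constant one, it also gives $d(P_+,P_-)\ge1/(2\lambda)$.

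Take $\bq$ along the third axis. Outside the support of $P_\pm$ one has $\psi\ge c$. Hence, up to an error $O(\lambda e^{-c\lambda})$, the difference of the electron observables is
\begin{equation}
-\frac2{\mathcal N}\,\im\int_{[-p_1,p_1]^3}d^3p\;w\,e^{-\lambda\psi-i\lambda(E-E_0)},\qquad E=\omega-T(|\bp+\bq|),
\end{equation}
with the appropriate column of $w$. On this cube the third component of $\bk$ is at least $q_--p_1>0$, so $v_3\ge c$. Shift the contour of the third component of $\bp$ by $i\eta$, with $\eta>0$ small and fixed. On the shifted contour $\im T\ge c\eta$. Also $\re\psi\ge-C\eta^2$, because $\psi$ is a sum of squares of two numbers with imaginary parts $O(\eta)$. The exponential is thus at most $e^{-\lambda(c\eta-C\eta^2)}$. On the two connecting segments $\im T\ge0$ and $\re\psi\ge c$.

The difference of the observables is therefore $O(\lambda e^{-c\lambda})$, uniformly in $\mathcal W$. Taking $\lambda$ to be a large multiple of $\ln(1/\eps)$ completes the proof. $\square$

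\section{Summary}

Within the impulse approximation, inclusive electron scattering leaves no freedom in the accessible part of the nuclear ground state model. One beam energy is sufficient if protons and neutrons share a spectral function, and two determine them separately. An error $\eps$ in the QE electron observables allows only an error of order $\eps^\alpha$ in the QE neutrino cross section in the same kinematics. If the window reaches all bound nucleons, analytic averages also obey a power law, while the worst-case error of the full spectral function is of exact order $1/\ln(1/\eps)$. Coincidence measurements therefore remain essential for resolving shell structure. The derivation applies to any off-shell prescription with analytic weights satisfying (\ref{nondeg}).

These results compare models that have the same nucleon vertex. They do not address the uncertainty of the axial form factor, two-body currents, FSI or the density-dependent $\Delta(1232)$ self-energy. Pion production is included in the uniqueness theorem, whereas the rates refer to the QE part, so errors in subtracting other mechanisms must be counted in $\eps$. The constants have not been evaluated and the exponents $\alpha$ and $\beta$ have not been optimized. A numerical error budget for a particular data set would require a separate calculation.

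\begin{thebibliography}{99}

\bibitem{eWro}
J.~\.{Z}muda, K.~M. Graczyk, C.~Juszczak, J.~T. Sobczyk,
{\em Acta Phys. Pol. B} {\bf 46}, 2329 (2015).

\bibitem{Banerjee}
R.~D. Banerjee, arXiv:2604.09822 (2026).

\bibitem{Prasad}
H.~Prasad, J.~T. Sobczyk, K.~M. Graczyk, B.~E. Kowal, R.~D. Banerjee, J.~L. Bonilla,
arXiv:2610.40912 (2026).

\bibitem{SuSA}
J.~E. Amaro, M.~B. Barbaro, J.~A. Caballero, T.~W. Donnelly, A.~Molinari, I.~Sick,
{\em Phys. Rev. C} {\bf 71}, 015501 (2005).

\bibitem{Ciofi}
C.~Ciofi degli Atti, E.~Pace, G.~Salm\`e,
{\em Phys. Rev. C} {\bf 43}, 1155 (1991).

\bibitem{Liang}
T.~Liang, D.~Bai, Z.~Ren, arXiv:2512.21900 (2025).

\bibitem{Caballero}
J.~A. Caballero, M.~B. Barbaro, A.~N. Antonov, M.~V. Ivanov, T.~W. Donnelly,
{\em Phys. Rev. C} {\bf 81}, 055502 (2010).

\bibitem{Jiang}
L.~Jiang, et~al., {\em Phys. Rev. D} {\bf 107}, 012005 (2023).

\bibitem{BQ}
J.~Boman, E.~T. Quinto, {\em Duke Math. J.} {\bf 55}, 943 (1987).

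\bibitem{MST}
M.~Mazzucchelli, M.~Salo, L.~Tzou, arXiv:2306.05906 (2023).

\bibitem{CJR}
H.~Chihara, S.~R. Jathar, J.~Railo, arXiv:2506.24067 (2025).

\bibitem{Caro}
P.~Caro, D.~Dos Santos Ferreira, A.~Ruiz, arXiv:1211.1887 (2012).

\bibitem{AB}
J.~Andersson, J.~Boman, arXiv:1405.3922 (2014).

\bibitem{Sjostrand}
J.~Sj\"ostrand, {\em Singularit\'es analytiques microlocales}, Ast\'erisque {\bf 95} (1982).

\bibitem{John}
F.~John, {\em Comm. Pure Appl. Math.} {\bf 13}, 551 (1960).

\bibitem{deForest}
T.~de~Forest, {\em Nucl. Phys. A} {\bf 392}, 232 (1983).

\bibitem{Benhar}
O.~Benhar, D.~Day, I.~Sick, {\em Rev. Mod. Phys.} {\bf 80}, 189 (2008).

\bibitem{Ankowski}
A.~M. Ankowski, J.~T. Sobczyk, {\em Phys. Rev. C} {\bf 77}, 044311 (2008).

\bibitem{Galster}
S.~Galster, et~al., {\em Nucl. Phys. B} {\bf 32}, 221 (1971).

\bibitem{Ransford}
T.~Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press, 1995, Sec.~4.3.

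\bibitem{Timan}
A.~F. Timan, {\em Theory of Approximation of Functions of a Real Variable}, Pergamon Press, 1963.

\end{thebibliography}

\end{document}
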